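\documentclass[a4paper]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\dsource}{D_{\mathrm{src}}}
\newcommand{\bit}{\textsc{Bichromatic Intersection Testing}}
\newcommand{\Test}{\textsc{Test}}
\newcommand{\Screen}{\textsc{Screen}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hit}{hit}
\DeclareMathOperator{\VD}{VD}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{An $O(n\log n)$ Algorithm for Single-Source Shortest Paths in Pseudodisk Graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
We show that a shortest-path tree in the intersection graph of $n$ pseudodisks of
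constant complexity can be computed in $O(n\log n)$ expected time, which extends
the optimal bound known for disks. The same algorithm handles locally fat objects
in $2^{O(\log^* n)}\,n\log n$ expected time. For fat triangles we give a
deterministic $O(n\log n)$ algorithm.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Given an unweighted graph and a source node, the single-source shortest-path (SSSP)
problem asks for a tree that contains a path with the fewest edges from the source
to every reachable node. Breadth-first search finds such a tree in time linear in
the size of the graph. We study the problem for the \emph{intersection graph}
$\G[\D]$ of a set $\D$ of $n$ planar objects, in which two objects are adjacent when
they share a point. This graph may have $\Theta(n^2)$ edges although the input has
size $O(n)$, so a fast algorithm cannot afford to list the edges. For which objects
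can a shortest-path tree be found as fast as we can sort?

The first answer was unit disks. Cabello and Jej\v{c}i\v{c}~\cite{CJ} gave an
$O(n\log n)$ algorithm for them and a matching lower bound for algebraic decision
trees; see also Chan and Skrepetos~\cite{CS16}. For disks of arbitrary radii, the
running time went from $O(n\log^4 n)$~\cite{KMRSS,Liu} to $O(n\log^2 n)$, due to
Klost~\cite{Klost}, and then to $O(n\log n)$, due to de~Berg and Cabello~\cite{BC}
and, independently, Brewer and Wang~\cite{BW}. Both optimal algorithms depend on
additively weighted Voronoi diagrams, which have no counterpart for objects of
varying shapes. For \emph{fat triangles}, whose angles are all at least a fixed
constant $\varphi>0$, de~Berg and Cabello obtained $O(n\log^2 n)$ time and asked
whether this can be improved.

More general objects were recently treated by de~Berg, Jansen, and Lamme~\cite{BJL}.
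If the union of any $k$ of the objects has complexity at most $U(k)$, their algorithm
takes $O(\lambda(U(n))\log^2 n)$ expected time, where $\lambda$ is a slightly
superlinear Davenport--Schinzel function. The main example is that of
\emph{pseudodisks}, that is, topological disks whose boundaries cross at most twice
per pair. These have $U(k)=O(k)$~\cite{KLPS}, and the stated running time is
$O(n2^{\alpha(n)}\log^2 n)$, with $\alpha$ the inverse Ackermann function. Another
example is that of locally fat objects, which include fat convex objects and have
$U(k)=k\,2^{O(\log^* k)}$~\cite{ABES}.

\subparagraph{Our results.}
We solve the SSSP problem in $O(n\log n)$ expected time for pseudodisks, and more
generally for every class of constant-complexity objects with linear union
complexity. The objects need not be convex, fat, or of similar sizes. Thus the bound
of~\cite{BC,BW}, which cannot be lowered for disks, holds for a much larger class,
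at the price of randomization. If $U(k)=k\,u(k)$ with $u(k)=O(\sqrt{\log k})$, then
our algorithm takes $O(u(n)^3\,n\log n)$ expected time; see Theorem~\ref{thm:main}.
This improves on~\cite{BJL} by more than a logarithmic factor for pseudodisks, and by
almost a logarithmic factor for locally fat objects.

The main new ingredient is an algorithm that decides, for each of a set of blue
objects, whether it meets some red object. It is based on random sampling. The usual
sampling recursion copies the input a constant number of times in every round, and
these factors accumulate. We combine two recursions so that they do not.

Fat triangles can have superlinear union complexity, so the general result does not
give $O(n\log n)$ for them. We reach this bound by a separate, deterministic
algorithm (Theorem~\ref{thm:fat}), which answers the question of de~Berg and Cabello.
Trying all sources then solves the all-pairs problem in $O(n^2\log n)$ time for fat
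triangles, and in $O(n^2\log n)$ expected time for pseudodisks.

\subparagraph{On the model of computation.}
An \emph{object} is a closed topological disk bounded by $O(1)$ $x$-monotone algebraic
arcs of bounded degree; the endpoints of these arcs are its \emph{vertices}. We work
on a real RAM on which basic operations on $O(1)$ arcs take constant time, and so
does drawing a random integer from a given range. In Section~\ref{sec:pseudo} we
assume general position, as in~\cite{BJL}: boundaries meet only in proper crossings,
no three boundaries share a point, and all vertices and crossings have distinct
$x$-coordinates. Section~\ref{sec:fat} uses results from~\cite{BC} and hence their
model, a real RAM that can also build compressed quadtrees in $O(n\log n)$ time.
Throughout, $\log x$ stands for $\max(1,\log_2 x)$.

\section{The framework}
\label{sec:framework}
Let $\dsource\in\D$ be the source, let $\dist[D]$ be the distance from $\dsource$ to
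$D$ in $\G[\D]$, and let $L_\ell:=\{D:\dist[D]=\ell\}$. For $X,Y\subseteq\D$ we write
$\hit(X,Y)$ for the set of objects in $X$ that intersect an object of $Y$.
Like~\cite{BC,Klost}, we obtain $L_{\ell+1}$ from $L_\ell$ by solving the following
problem, whose name we take from~\cite{BC}.
\begin{quotation}
\noindent\bit. The input consists of disjoint subsets $B$ (blue) and $R$ (red) of $\D$.
Compute $\hit(B,R)$ and, for every object in it, a \emph{witness}: an object of $R$
that it intersects.
\end{quotation}
The blue sets are selected with the help of a sparse graph. A graph $\cH$ with node
set $\D$ is an \emph{emulator} of $\G[\D]$ if nodes that are adjacent in one of the
two graphs are at distance at most three in the other.

\begin{theorem}\label{thm:framework}
Suppose that an emulator of $\G[\D]$ can be constructed in $T_{\mathrm{em}}$ time, and
that every instance $(B,R)$ of \bit{} can be solved in
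$O((|B|+|R|)\cdot t_{\mathrm{bit}})$ time, where $t_{\mathrm{bit}}\geq1$. Then a
shortest-path tree in $\G[\D]$ can be computed in
$O(T_{\mathrm{em}}+n\cdot t_{\mathrm{bit}})$ time. The same holds for expected times.
\end{theorem}
\begin{proof}
Construct an emulator $\cH$ and set $L_0=\{\dsource\}$. For $\ell=0,1,\ldots$, as long
as $L_\ell\neq\emptyset$, do the following.
\begin{enumerate}
\item Find the set $Q_\ell$ of nodes within distance three of $L_\ell$ in $\cH$, by a
      truncated breadth-first search.
\item Let $B_\ell$ consist of the nodes of $Q_\ell$ that are not in
      $L_0\cup\dots\cup L_\ell$. Set $L_{\ell+1}=\hit(B_\ell,L_\ell)$, and make each
      of its objects a child of its witness.
\end{enumerate}
The levels are correct because $Q_\ell$ contains all neighbors of $L_\ell$ in
$\G[\D]$. Every $D\in Q_\ell$ has $|\dist[D]-\ell|\leq9$, so each node belongs to at
most 19 of the sets $Q_\ell$. Hence all searches together take time linear in the size
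of $\cH$, and $\sum_\ell(|B_\ell|+|L_\ell|)=O(n)$.
\end{proof}

\noindent\emph{Remark: relation to earlier frameworks.}
Theorem~\ref{thm:framework} restates the approach of Klost~\cite{Klost} and of de~Berg
and Cabello~\cite{BC} in the form we need. The latter use a \emph{clique-based
contraction}: a partition of $\D$ into cliques, together with the list of all pairs
of cliques that are joined by an edge of $\G[\D]$. A contraction yields an emulator in
linear time. Choose a leader in each clique, join it to the rest of its clique, and
join the leaders of each listed pair.

\section{The algorithm for pseudodisks}
\label{sec:pseudo}
In this section we assume that the union of any $k$ objects of $\D$ has complexity at
most $k\,u(k)$, for a given nondecreasing function $u\geq1$ with
$u(k)=O(\sqrt{\log k})$. For pseudodisks, $u$ is a constant. Both subroutines required
by Theorem~\ref{thm:framework} will be built from one tool, the history of a
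randomized incremental construction~\cite{BDSTY,CMS,CS89}. We review it first.

\subparagraph{Histories.}
For $Z\subseteq\D$, let $\VD(Z)$ be the vertical decomposition of
$\Reals^2\setminus\bigcup Z$. It is formed by extending vertical walls from every
vertex of $\bigcup Z$, as far as possible within the complement. Its \emph{cells} are
open, possibly unbounded, and of constant complexity. We use two standard facts.
\begin{description}
\item[(F1)] If $|Z|\leq k$ and $k\geq 1$, then $\VD(Z)$ has $O(k\,u(k))$ cells.
\item[(F2)] Every cell $\Delta$ has a set of at most four \emph{defining objects},
      which determine its top, its bottom, and its two sides. We have
      $\Delta\in\VD(Z)$ if and only if $Z$ contains these objects and no object of $Z$
      intersects $\Delta$.
\end{description}
Let $z_1,\ldots,z_t$ be a sequence of objects from $\D$. We allow repetitions, and we
allow the empty set as a dummy entry. Put $V_0:=\{\Reals^2\}$ and
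$V_i:=\VD(\{z_1,\ldots,z_i\})$. The cells of $V_i\setminus V_{i-1}$ are \emph{created}
at step $i$. The cells of $V_{i-1}\setminus V_i$ are those that $z_i$ intersects, and
we call $z_i$ their \emph{killer}. The \emph{history} of the sequence is the directed
acyclic graph on $V_0\cup\dots\cup V_t$ with an arc from each cell killed at step $i$
to each cell created at step $i$ that overlaps it. Every node has $O(1)$ outgoing arcs,
since a killer leaves $O(1)$ pieces of a cell.

A created cell is covered, up to walls, by the cells with an arc to it. We can
therefore find all nodes that intersect an object $D$ by a graph search that starts at
the root $\Reals^2$ and enters only such nodes. We call this \emph{searching with
$D$}. It takes $O(h(D))$ time, where $h(D)$ is the number of nodes that intersect $D$.

\begin{observation}\label{obs:first}
If an object $D\in\D$ intersects $z_j$, then the history has a node $\Delta$ with a
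killer $z_i$, where $i\leq j$, such that $\Delta\cap z_i\cap z_j\cap D\neq\emptyset$.
\end{observation}
\begin{proof}
By general position $D\cap z_j$ has nonempty interior, so it contains a point $p$ that
lies on no cell boundary. Let $i$ be the smallest index with $p\in z_i$. Then $p$ lies
in a cell $\Delta\in V_{i-1}$, and $z_i$ kills $\Delta$.
\end{proof}

A random sequence is \emph{exchangeable} if permuting its entries does not change its
distribution. Random permutations and sequences of independent, identically
distributed draws are exchangeable. The next lemma is the usual backwards analysis;
we include the proof because we will sample non-uniformly.

\begin{lemma}\label{lem:history}
There is a constant $c\geq1$ such that the following holds for every exchangeable
sequence $z_1,\ldots,z_{t+1}$ and the history of $z_1,\ldots,z_t$.
\begin{enumerate}
\item[(i)] Let $\kappa_i$ be the expected number of cells of $V_i$ that intersect
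      $z_{t+1}$. Then $\kappa_1+\dots+\kappa_j\leq c\,j\,u(t)$ for all $j\leq t$.
\item[(ii)] $\Ex[h(z_{t+1})]\leq c\,u(t)\log t$.
\item[(iii)] The history can be built in $O(t\,u(t)\log t)$ expected time.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i\leq t$, and condition on $z_{t+1}$ and on the multiset $\{z_1,\ldots,z_i\}$.
This determines $V_i$. By (F2), a cell of $V_i$ is created at step $i$ only if $z_i$
is one of its defining objects and occurs just once in the multiset. This has
probability at most $4/i$. Consequently, step $i$ creates $O(u(t))$ cells in
expectation by (F1), and the expected number of those that intersect $z_{t+1}$ is at
most $4\kappa_i/i$.

By exchangeability, $\kappa_i$ is also the expected number of cells of $V_i$ that
intersect $z_{i+1}$. Such a cell does not occur in any later decomposition. So
$\kappa_1+\dots+\kappa_j$ is at most the expected size of $V_0\cup\dots\cup V_j$, which
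is $O(j\,u(t))$. This proves~(i). Next,
$\Ex[h(z_{t+1})]\leq1+\sum_{i\leq t}4\kappa_i/i$, and by~(i) each block
$2^j\leq i<2^{j+1}$ contributes $O(u(t))$ to the sum. This proves~(ii).

To insert $z_i$, we search with it in the history of $z_1,\ldots,z_{i-1}$, which finds
the cells it kills. By~(ii), applied to $z_1,\ldots,z_i$, this takes $O(u(t)\log t)$
expected time. We cut what is left of each killed cell into $O(1)$ pieces, and we glue
neighboring pieces that are no longer separated by a wall. Neighbors are found by
sorting the pieces by top arc, bottom arc, and $x$-range, at a cost of $O(\log t)$ per
piece. The expected total number of pieces is $O(t\,u(t))$, and (iii) follows.
\end{proof}

\subparagraph{Computing the emulator.}
Build the history of a random permutation $z_1,\ldots,z_n$ of $\D$. While searching
with $z_j$ in order to insert it, inspect each visited node that already has a killer.
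If that killer intersects $z_j$, add an edge between the two objects to $\cH$.

\begin{proposition}\label{prop:emulator}
This procedure computes an emulator of $\G[\D]$ in $O(u(n)\,n\log n)$ expected time.
\end{proposition}
\begin{proof}
The time bound is given by Lemma~\ref{lem:history}. Every edge of $\cH$ is an edge of
$\G[\D]$. Conversely, suppose that $z_j$ intersects $z_l$, where $j<l$. Take $\Delta$
and $z_i$ from Observation~\ref{obs:first}, with $D=z_l$. The search with $z_l$ visits
$\Delta$ and adds the edge $z_iz_l$. If $i<j$, then the search with $z_j$ also visits
$\Delta$ and adds $z_iz_j$. So $z_j$ and $z_l$ are at distance at most two in $\cH$.
\end{proof}

\noindent\emph{Remark: relation to spanners and stackings.}
The graph $\cH$ is a 2-hop spanner of expected size $O(U(n)\log n)$. Chan and
Huang~\cite{CH} proved that such spanners exist, using shallow cuttings. Letting each
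point be represented by the first object that covers it in a random order is also the
idea behind the random stackings of~\cite{BJL}. The history lets us use this idea
without constructing the stacking.

\subparagraph{The plan for Bichromatic Intersection Testing.}
We now describe a recursive procedure $\Test(B,R)$ for \bit. Let $m:=|R|$ and
$N:=|B|+|R|$. We aim for a cost of about $\log m$ per object.

For a small $\eps>0$, we will pick out $O(m^{1-\eps})$ red objects that make the
remaining problem sparse. Blue objects that meet one of them are sent to subproblems
with at most $m^{1-\eps}$ red objects. This lowers the cost per object only by a
factor $1-\eps$, but it copies almost nothing. The other blue objects are distributed
over the cells of a vertical decomposition, each of which meets at most $m^{4\eps}$ red
objects. This copies an average object $O(u(m))$ times, but it lowers the cost per copy
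by a factor $4\eps$. Either route makes progress when $\eps$ is small enough. What we
must ensure is that hardly any blue object takes both.

With $c$ as in Lemma~\ref{lem:history}, define
\[
u:=u(m),\qquad \eps:=\frac{1}{256\,c\,u},\qquad \delta:=\frac{\eps}{50},\qquad
k:=m^{\eps},\qquad t:=\Big\lceil\frac{4m\ln m}{k}\Big\rceil,\qquad
s:=\Big\lfloor\frac{m}{k^3}\Big\rfloor .
\]
Since $u=O(\sqrt{\log m})$, we have $1/\delta=O(\sqrt{\log m})$ and
$2^{\Omega(\sqrt{\log m})}\leq k\leq m^{1/256}$. Hence there is a constant $m_0$ such
that all $m>m_0$ satisfy
\begin{equation}\label{eq:large}
k\geq 8/\delta,\qquad k\geq\log^2 m,\qquad t\leq\delta m,\qquad
s-4\geq m/(2k^3).
\end{equation}
If $m\leq m_0$, then $\Test$ checks all red--blue pairs. Any call in which one of the
two sets is empty is skipped. Our goal is to prove that, for a sufficiently large
constant $a$,
\begin{equation}\label{eq:goal}
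\text{$\Test(B,R)$ is correct and takes expected time at most }N\cdot\Lambda(m),
\end{equation}
where $\Lambda(m):=a\,u(m)^3\log m$. We abbreviate $\Lambda:=\Lambda(m)$. Because
$u(\cdot)$ is nondecreasing,
\begin{equation}\label{eq:shrink}
\Lambda(m')\leq(1-\eps)\Lambda\ \text{ if }m'\leq m/k,
\qquad\text{and}\qquad
\Lambda(m')\leq4\eps\Lambda\ \text{ if }m'\leq k^4 .
\end{equation}
Moreover, $\delta\Lambda=\Theta(a\,u^2\log m)$. No constant hidden in the
$O$-notation below depends on $a$, so we may use that
\begin{equation}\label{eq:absorb}
\text{any amount of work that is }O(N u^2\log m)\text{ is at most }\delta N\Lambda .
\end{equation}

\subparagraph{Screening against a small set.}
The subroutine $\Screen(X,Y)$ receives disjoint sets $X,Y\subseteq\D$ with $|X|\leq N$
and $|Y|\leq m/k$, and it computes $\hit(X,Y)$ with witnesses. It uses the parameters
of the call of $\Test$ that invokes it. Its point is that most objects of $X$ that miss
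$Y$ are dismissed without recursion. By a \emph{balanced draw} from two sets we mean
choosing one of the two by a fair coin, and then a uniformly random element of it.
\begin{description}
\item[S1.] Make $t$ independent balanced draws $z_1,\ldots,z_t$ from $X$ and $Y$. Let
      $X'$ be the set of objects drawn from $X$.
\item[S2.] Call $\Test(X',Y)$. Replace every entry that belongs to $\hit(X',Y)$ by the
      dummy, and build the history of the resulting sequence.
\item[S3.] If every object of $Y$ has been drawn, search with each $D\in X$, and abort
      the search once it has found more than $\beta:=(2c\,u\log m)/\delta$ nodes. Call
      $D$ \emph{resolved} if its search is completed. Report a resolved object $D$ if
      it intersects an object of $Y$ that is the killer of a visited node; this killer
      is the witness.
\item[S4.] Let $X''$ be the set of objects of $X$ that have not been resolved. Call
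      $\Test(X'',Y)$ and report its output.
\end{description}

\begin{lemma}\label{lem:screen}
Let $m>m_0$, and assume that \eqref{eq:goal} holds for all instances with fewer than
$m$ red objects. Then $\Screen(X,Y)$ is correct, and its expected running time is at
most $\big((1-\eps)\,|\hit(X,Y)|+6\delta N\big)\Lambda$.
\end{lemma}
\begin{proof}
For correctness we must show that every resolved $D\in\hit(X,Y)$ is reported. Such an
object intersects some $z_j\in Y$. By Observation~\ref{obs:first}, its search visits a
node whose killer $z_i$ intersects both $D$ and $z_j$. After Step~S2, no object of $X$
in the sequence intersects an object of $Y$. Thus $z_i\in Y$, and $D$ is reported.

Whether an entry is replaced in Step~S2 depends only on that entry, as $X$ and $Y$ are
fixed. The entries therefore remain independent and identically distributed, and each
object of $X\setminus\hit(X,Y)$ has probability $1/(2|X|)$. Applying
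Lemma~\ref{lem:history}(ii) with one further independent draw, we get
\[
\sum_{D\in X\setminus\hit(X,Y)}\Ex[h(D)]\ \leq\ 2|X|\cdot c\,u\log m\ \leq\ \delta N\beta .
\]
By Markov's inequality, the expected number of these objects with $h(D)>\beta$ is at
most $\delta N$. The probability that some object of $Y$ is never drawn is at most
$|Y|\,e^{-t/(2|Y|)}\leq1/m\leq\delta$. Hence
$\Ex[|X''|]\leq|\hit(X,Y)|+2\delta N$.

By~\eqref{eq:large}, both $|X'|$ and $|Y|$ are at most $\delta N$. The two calls of
$\Test$ thus have expected total size at most $|\hit(X,Y)|+5\delta N$, and
by~\eqref{eq:shrink} they cost at most $(1-\eps)\Lambda$ per object. The remaining work
takes $O(t\,u\log m+N\beta)=O(Nu^2\log m)$ expected time, to which we
apply~\eqref{eq:absorb}.
\end{proof}

\subparagraph{The recursive procedure.}
For $m>m_0$, the procedure $\Test(B,R)$ works as follows. It reports all objects found
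in Steps 1, 4, 5, and~6, with their witnesses.
\begin{enumerate}
\item Draw $\lfloor m/k\rfloor$ objects from $R$, uniformly and independently, and let
      $R_1$ be the set of these objects. Call $\Screen(B,R_1)$ and put
      $B_1:=B\setminus\hit(B,R_1)$.
\item Choose $i\in\{s+1,\ldots,2s\}$ uniformly at random. Make $i$ independent balanced
      draws from $B$ and $R$, and replace the entries in $B\setminus B_1$ by the dummy.
      Let $Z$ be the set of objects in the resulting sequence. Build its history and
      search with every object of $B_1\cup R$. This gives, for each $\Delta\in\VD(Z)$,
      the sets $B_\Delta\subseteq B_1$ and $R_\Delta\subseteq R$ of objects that
      intersect $\Delta$. Repeat this step with fresh random choices until
      \[
      \text{(a)}\ \ \sum_{\Delta\in\VD(Z)}\big(|B_\Delta|+|R_\Delta|\big)\leq16\,c\,uN
      \qquad\text{and}\qquad
      \text{(b)}\ \ |R_\Delta|\leq k^4\ \text{ for all }\Delta\in\VD(Z).
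      \]
\item Call $\Screen(R,Z\cap B)$, in which the colors have exchanged roles, and put
      $W:=\hit(R,Z\cap B)\cup(Z\cap R)$.
\item If $|W|>m/k$, then split $R$ into two halves $R'$ and $R''$, call $\Test(B_1,R')$
      and $\Test(B_1,R'')$, and stop.
\item Call $\Screen(B_1,W)$ and put $B_2:=B_1\setminus\hit(B_1,W)$.
\item If $|B\setminus B_2|\geq N/2$, call $\Test(B_2,R)$. Otherwise call
      $\Test(B_\Delta\cap B_2,R_\Delta)$ for every $\Delta\in\VD(Z)$.
\end{enumerate}
In all three calls of $\Screen$ the second set has size at most $m/k$, as required;
for Step~3 this holds because $2s\leq m/k$. We first analyze the random choices.

\begin{lemma}\label{lem:sample}
If $m_0$ is large enough, then Step~2 takes $O(Nu\log m)$ expected time, and
$\Ex[|W|]\leq4m/k^2$.
\end{lemma}
\begin{proof}
Fix the outcome of Step~1 and consider one trial of Step~2. In a single draw, each
object of $B_1\cup R$ has probability at least $1/(2N)$. By parts (ii) and~(iii) of
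Lemma~\ref{lem:history}, the trial therefore takes $O(Nu\log m)$ expected time.

For a given length $i$, the sum in~(a) has expectation at most $2N\kappa_i$. Averaging
over $i$ and using Lemma~\ref{lem:history}(i), its expectation is at most
$(2N/s)\cdot c\cdot2s\cdot u=4\,c\,uN$. So (a) fails with probability at most $1/4$.

For (b) we use the standard $\eps$-net argument~\cite{HW}. Fix $i$, a set of at most
four positions in the sequence, and the entries at these positions. These entries
define $O(1)$ cells. If such a cell intersects more than $k^4$ red objects, then it can
belong to $\VD(Z)$ only if all other draws avoid those objects. By~\eqref{eq:large},
this has probability at most
\[
\big(1-k^4/(2m)\big)^{s-4}\ \leq\ e^{-k/4}\ \leq\ e^{-(\log^2m)/4}.
\]
There are $O(m^4)$ sets of positions, so (b) fails with probability at most $1/4$ when
$m_0$ is large enough. Each trial thus succeeds with probability at least $1/2$, which
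gives the time bound.

Let $K$ be the number of intersecting pairs in $B_1\times R$. A blue object that
intersects $d$ red objects belongs to $B_1$ with probability
$(1-d/m)^{\lfloor m/k\rfloor}\leq e^{-d/(2k)}$. Since $d\,e^{-d/(2k)}\leq k$ for all
$d\geq0$, we have $\Ex[K]\leq k|B|$. Given $B_1$, one draw in Step~2 yields each object
of $B_1$ with probability $1/(2|B|)$. A trial has at most $2s$ draws, so in a trial the
expected size of $\hit(R,Z\cap B)$ is at most $sK/|B|$. Conditioning on the success of
the trial at most doubles this expectation. Therefore
$\Ex[|W|]\leq2sk+2s\leq4m/k^2$.
\end{proof}

\begin{proposition}\label{prop:bit}
\bit{} can be solved in $O(u(m)^3\,N\log m)$ expected time, where $m=|R|$ and
$N=|B|+|R|$.
\end{proposition}
\begin{proof}
We prove~\eqref{eq:goal} by induction on $m$ and, for fixed $m$, on $|B|$. For
$m\leq m_0$ it holds if $a$ is large enough, so let $m>m_0$. Every recursive call has
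fewer than $m$ objects in its second argument, except for $\Test(B_2,R)$, which is made
only when $|B_2|<|B|$. So the induction hypothesis applies to all of them.

Correctness needs an argument only in the second case of Step~6. Let $D\in B_2$
intersect $D'\in R$, and choose a point $p\in D\cap D'$ that lies on no cell boundary.
If $p$ were in a red object of $Z$, then $D$ would intersect that object, which is in
$W$. If $p$ were in a blue object of $Z$, then $D'$ would be in $W$. Both are impossible,
because $D$ intersects no object of $W$. Hence $p$ lies in a cell $\Delta\in\VD(Z)$.
Then $D\in B_\Delta$ and $D'\in R_\Delta$, and the call for $\Delta$ reports $D$.

We turn to the running time. Let $g$ be the number of blue objects found in Steps 1
and~5. By Lemma~\ref{lem:screen}, the calls of $\Screen$ take expected time at most
\[
\big((1-\eps)\,\Ex[g]+\Ex[|W|]+18\delta N\big)\Lambda ,
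\]
and $\Ex[|W|]\leq\delta N$ by Lemma~\ref{lem:sample} and~\eqref{eq:large}. Step~2 and
all bookkeeping take expected time at most $\delta N\Lambda$, by
Lemma~\ref{lem:sample} and~\eqref{eq:absorb}. The calls in Step~4 are made with
probability at most $4/k$, by Markov's inequality, and then they cost at most
$2N\Lambda$. They contribute at most $8N\Lambda/k\leq\delta N\Lambda$.

It remains to account for Step~6. Given the outcome of the earlier steps, its calls
take expected time at most $y\Lambda$, where $y$ is as follows.
\begin{itemize}
\item If we stop in Step~4, then $y=0$, and $(1-\eps)g+y\leq(1-\eps)N$.
\item If we reach Step~6 and $g\geq N/2$, then $y=|B_2|+m=N-g$. Hence
      $(1-\eps)g+y=N-\eps g\leq(1-\eps/2)N$.
\item If we reach Step~6 and $g<N/2$, then (a), (b), and~\eqref{eq:shrink} allow us to
      take $y=16\,c\,uN\cdot4\eps=N/4$. Hence $(1-\eps)g+y\leq3N/4$.
\end{itemize}
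In every case $(1-\eps)g+y\leq(1-\eps/2)N$. The total expected time is thus at most
$(1-\eps/2+21\delta)N\Lambda$, which is less than $N\Lambda$ because $\delta=\eps/50$.
\end{proof}

\noindent\emph{Remark: relation to range emptiness.}
Sharir and Shaul~\cite{SS} already used the small union complexity of \emph{empty}
ranges to speed up emptiness queries. Their bounds have extra factors of the
form~$n^{\eps}$. In our batched setting the empty ranges can be sampled from the
queries themselves, which is what Step~S2 does.

\subparagraph{Putting it all together.}
We apply Theorem~\ref{thm:framework} with the emulator of
Proposition~\ref{prop:emulator} and with $t_{\mathrm{bit}}=u(n)^3\log n$ from
Proposition~\ref{prop:bit}. Together with the union bounds of~\cite{KLPS}
and~\cite{ABES} quoted in the introduction, this yields the main theorem.

\begin{theorem}\label{thm:main}
Let $\D$ be a set of $n$ constant-complexity objects in general position in the plane.
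Suppose that the union of any $k$ of them has complexity at most $k\,u(k)$, where
$u\geq1$ is a given nondecreasing function with $u(k)=O(\sqrt{\log k})$. Then a
shortest-path tree in $\G[\D]$ from any source can be computed in $O(u(n)^3\,n\log n)$
expected time. In particular, the expected time is $O(n\log n)$ for pseudodisks and
$2^{O(\log^*n)}\,n\log n$ for locally fat objects.
\end{theorem}

\section{The algorithm for fat triangles}
\label{sec:fat}
Now let $\D$ be a set of triangles whose angles are all at least a constant
$\varphi>0$. We need two results of de~Berg and Cabello.

\begin{lemma}[{\cite[Sections 3 and 4]{BC}}]\label{lem:BC}
Given $n$ fat triangles, each of the following can be done in $O(n\log n)$ time.
\begin{enumerate}
\item[(i)] Compute a clique-based contraction of their intersection graph.
\item[(ii)] Partition them into groups, each given with a point common to all its
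      triangles, and build a structure with the following property. For a query point
      $q$ it lists, in $O(\log n)$ time, $O(\log n)$ groups that include every group
      with a triangle containing $q$.
\end{enumerate}
\end{lemma}
The structure in (ii) consists of their three skip quadtrees. These have depth
$O(\log n)$, bounded degree, and $O(1)$ groups per node, and a triangle containing $q$
is stored on the search path of $q$ or at a sibling of a node on that path.

Part~(i) provides an emulator, so it remains to solve \bit{} in $O(N\log N)$ time. The
extra logarithm in~\cite{BC} comes from testing points against triangles. We remove it
by doing these tests in batches on presorted points, much as Chan and
Skrepetos~\cite{CS16} did for unit disks. The reduction to triangles with a common
point was also used by Chan and Har-Peled~\cite{CHP}, for range reporting.

\subparagraph{Points and triangles.}
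To \emph{cross-test} a set of points and a set of regions means to find, for each
region, one of the points inside it, and, for each point, one of the regions containing
it, whenever they exist. A \emph{wedge} is a region
$\{(x,y):x\geq a,\ y\leq f(x)\}$, where $f$ is an affine function.

\begin{lemma}\label{lem:wedge}
A list of $p$ points sorted by $x$-coordinate and a set of $w$ wedges can be
cross-tested in $O(p+w\log(p+w))$ time.
\end{lemma}
\begin{proof}
Sort the wedges by their values $a$. First sweep from right to left, and maintain the
lower convex hull of the swept points in an array, by Graham's scan. This takes $O(p)$
time in total. When the swept points are exactly those with $x\geq a$, find the hull
vertex that minimizes $y-f(x)$ by binary search. The wedge contains one of the points
if and only if it contains this vertex.

Then sweep from left to right. To the right of the sweep line, maintain the upper
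envelope of the functions $f$ of those wedges whose value $a$ has been reached. Its
pieces are kept in a balanced search tree, with a pointer to the first piece. An
insertion takes $O(\log w)$ amortized time, being dual to an insertion into a planar
convex hull~\cite{Prep}. On reaching a point, delete the pieces that lie entirely to
its left, and compare the point with the first remaining piece. It is in some wedge if
and only if it is not above this piece. Each function is deleted at most once, and
apart from deletions a point costs $O(1)$ time.
\end{proof}

Fix a set of $O(1/\varphi)$ \emph{canonical} directions such that every closed angular
interval of length $\varphi/2$ contains one of them.

\begin{lemma}\label{lem:cross}
A set of points and a set of fat triangles, of total size $N$, can be cross-tested in
$O(N\log N)$ time.
\end{lemma}
\begin{proof}
We first cover each triangle $T$ by three triangles with two canonical edges each, as
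in~\cite{MPSSW}. Let $vw$ be an edge of $T$, and let $\theta_v,\theta_w$ be the angles
of $T$ at its endpoints. From $v$, shoot a ray into $T$ in a canonical direction whose
angle with $vw$ lies in $[\theta_v/2,\theta_v]$, and do the same at $w$. The two rays
and $vw$ bound a triangle. It is contained in $T$, it contains the incenter of $T$, and
its angles are at least $\varphi/2$. The three triangles obtained from the edges of $T$
therefore have union $T$, and it suffices to cross-test these new triangles.

Classify the new triangles by the directions of their two canonical edges, oriented
away from their common vertex. There are $O(1)$ classes, and we treat each one
separately. Apply a linear map that takes the two directions to the positive coordinate
axes. This map depends only on the class, so the triangles remain fat. Each of them now
has the form
\[
\{(x,y): x\geq a,\ y\geq b,\ y\leq f(x)\},\qquad\text{with $f$ affine and strictly decreasing.}
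\]
Apply Lemma~\ref{lem:BC}(ii) to these triangles. For a group $C$, let $P_C$ be the set
of points for which $C$ is listed. Then $\sum_C|P_C|=O(N\log N)$, and it suffices to
cross-test $P_C$ and $C$ for every $C$. By querying with all points in $x$-order, and
again in $y$-order, we obtain all sets $P_C$ sorted in both orders in $O(N\log N)$ time.

Fix a group $C$ and take its common point as the origin. Every triangle of $C$ then has
$a\leq0$ and $b\leq0\leq f(0)$. Split $P_C$ into three parts, keeping the orders. A
point $(x,y)$ lies in the triangle if and only if
\[
\begin{array}{ll}
x\geq a\ \text{ and }\ y\leq f(x), & \text{in case } y\geq0;\\
y\geq b\ \text{ and }\ x\leq f^{-1}(y), & \text{in case } y<0\leq x;\\
x\geq a\ \text{ and }\ -y\leq-b, & \text{in case } x<0\text{ and }y<0 .
\end{array}
\]
Each of these conditions describes a wedge, after exchanging the coordinates in the
second case and negating $y$ in the third. By Lemma~\ref{lem:wedge}, the group takes
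$O(|P_C|+|C|\log N)$ time. This sums to $O(N\log N)$ over all groups.
\end{proof}

\subparagraph{Putting it all together.}
Following~\cite{BC}, we give each triangle three \emph{chords}: from each vertex, one
segment of canonical direction to the opposite edge. The next observation is a variant
of one made there.

\begin{observation}\label{obs:chords}
Two fat triangles intersect if and only if one contains an endpoint of a chord of the
other, or a chord of one intersects a non-parallel chord of the other.
\end{observation}
\begin{proof}
Both conditions imply an intersection. Conversely, let $T$ and $T'$ intersect, and
suppose that neither contains a chord endpoint of the other. In particular, neither
contains a vertex of the other, so some edge $e$ of $T'$ meets $T$. The endpoints of
$e$ are outside $T$, and $e$ avoids the vertices of $T$. Hence $e$ separates a vertex
of $T$ from the opposite edge, and it crosses the chord $\chi$ from that vertex. Now
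$\chi$ meets $T'$, has its endpoints outside $T'$, and avoids the vertices of $T'$. By
the same argument, $\chi$ crosses a chord of $T'$ transversally.
\end{proof}

To solve \bit, we cross-test the red chord endpoints with the blue triangles, and the
blue chord endpoints with the red triangles, using Lemma~\ref{lem:cross}. Then we
consider each of the $O(1)$ ordered pairs of non-parallel canonical directions. After a
linear map, the red chords of the first direction are horizontal and the blue chords of
the second are vertical. A sweep that stores the current horizontal chords in a
balanced search tree finds, for each vertical chord, a horizontal chord that meets it,
if there is one. All of this takes $O(N\log N)$ time, and by
Observation~\ref{obs:chords} it finds a witness for every object in $\hit(B,R)$.
Theorem~\ref{thm:framework} and Lemma~\ref{lem:BC}(i) now give our second result.

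\begin{theorem}\label{thm:fat}
For a set $\D$ of $n$ fat triangles in the plane, a shortest-path tree in $\G[\D]$ from
any source can be computed deterministically in $O(n\log n)$ time.
\end{theorem}

\section{Concluding remarks}
\label{sec:conclusions}
We have shown that linear union complexity alone is enough for an $O(n\log n)$ SSSP
algorithm, and that fat triangles admit the same bound. Both algorithms also handle a
set of sources, by taking this set as $L_0$.

Unlike the algorithms for disks, our algorithm for pseudodisks is randomized, and we do
not know how to reach $O(n\log n)$ deterministically. It would also be interesting to
replace the factor $u(n)^3$ in Theorem~\ref{thm:main} by $u(n)$, and to find out whether
$O(n\log n)$ time is possible for all fat convex objects of constant complexity.

\end{document}
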